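\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Cin}{C_{\mathrm{in}}}
\newcommand{\Cout}{C_{\mathrm{out}}}

\begin{document}
\title{Final Bondi mass and black hole mass for the spherically symmetric charged scalar field\footnote{MSC classes: 83C57, 83C22, 35L70.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Einstein--Maxwell equations coupled to a massless charged scalar field in spherical symmetry. We construct smooth perturbations of a Schwarzschild black hole, of arbitrarily small finite mass, for which almost all of the added mass is neither absorbed by the black hole nor radiated through null infinity. Thus, for data of finite mass, the final Bondi mass need not equal the final mass of the black hole. The missing mass is carried by an outgoing shell which falls behind every light cone. We control this shell for all time by a differential inequality of Hunter--Saxton type.
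\end{abstract}

\section{Introduction}

\subsection{Background}

The Einstein--Maxwell--charged scalar field system is
\[
\left\{\begin{array}{l}
\mathrm{Ric}_{\mu\nu}=2\re(D_\mu\phi\,\overline{D_\nu\phi})+2F_{\mu\lambda}F_\nu{}^\lambda-\frac12 g_{\mu\nu}F_{\lambda\sigma}F^{\lambda\sigma};\\[1mm]
\nabla^\mu F_{\mu\nu}=-\im(\bar\phi D_\nu\phi);\\[1mm]
D^\mu D_\mu\phi=0.
\end{array}\right.\quad (EMS)
\]
Here $\phi$ is complex, $F=dA$ and $D=\nabla-iA$. Any nonzero coupling constant can be reduced to this one by a rescaling.

\paragraph{Spherical symmetry} We write
\[
g=-\Omega^2du\,dv+r^2g_{\mathbb S^2},\qquad F=\frac{Q\Omega^2}{2r^2}\,du\wedge dv,\qquad m=\frac r2\left(1+\frac{4r_ur_v}{\Omega^2}\right).
\]
The functions $Q$ and $m$ are the charge and the Hawking mass. The Bondi mass $M_B(u)$ is the limit of $m$ along an outgoing ray on which $r\to\infty$. It is nonincreasing in $u$, and its infimum $M_f$ is the final Bondi mass. If there is a black hole, $r_+$ denotes the limit of $r$ along the event horizon.

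\paragraph{The mass balance problem} A massless field is expected either to fall into the black hole or to escape through null infinity. If so, $M_f$ is the mass of the black hole left behind. This expectation is part of the picture of collapse on which Penrose \cite{penrose} based his inequality. The problem is to decide whether it is correct. One inequality holds for many matter models: M.~Dafermos \cite{trapped} showed that, in the presence of a trapped sphere, null infinity is complete and $r_+\le2M_f$. Kommemi \cite{kommemi} proved the extension principle which makes this theory applicable to (EMS).

\paragraph{Neutral fields} For a real scalar field the answer is positive. Christodoulou \cite{chr} proved that if $M_f>0$, then a black hole of mass exactly $M_f$ forms, surrounded by vacuum. Dafermos--Rodnianski \cite{price} obtained decay rates for localized data, also in the presence of a Maxwell field which is not sourced by the scalar field.

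\paragraph{Charged fields} The decay results for charged fields that we know of assume more than finite energy. Chae \cite{chae} treated small localized data for (EMS). Van de Moortel \cite{vdm} proved decay of weakly charged solutions on a fixed Reissner--Nordstr\"om exterior, for data in weighted spaces. On Minkowski space, large data were studied by Yang \cite{yang}, Yang--Yu \cite{yangyu} and Wei--Yang--Yu \cite{wyy}; the last work needs only the weight $|x|^{1+\epsilon}$ on the energy. The mass balance problem, however, makes sense whenever the initial Bondi mass is finite. We show that in this class the answer is negative.

\subsection{The main idea}

Let $\Phi=r\phi$ and $s=-1/v$. In the zone $0\le u\ll v$ gravity is weak, and the matter equations are close to
\[
D_sD_u\Phi=iQ\Phi,\qquad Q_u=-\im(\bar\Phi D_u\Phi),\qquad Q_s=\im(\bar\Phi D_s\Phi).
\]
We send in two waves with opposite charge densities $\pm j(s)$. The first has a large amplitude $R$ and a slowly turning phase. The second has a much smaller amplitude and a much higher frequency, so it acts as a rigid neutralizing background. The two waves carry very little mass. Nevertheless they form a medium which slows down outgoing waves of low frequency. To leading order $w=-R_u$ satisfies
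\begin{equation}\label{HS}
w_s+(cw)_u=\frac{3c}{R}\,w^2,\qquad c=\frac{j^2}{R^6}.
\end{equation}
This is a variant of the Hunter--Saxton equation \cite{hs}. That equation has the well-known kink solutions \cite{hs,hz}, for which $w$ is a positive constant on an interval and zero elsewhere. The interval stretches while $\int w^2du$ is conserved. In our problem the stretching lowers the frequency of the wave, so that an ever lighter medium suffices to keep delaying it. A finite amount of incoming mass then produces an infinite delay.

The difficulty is that this process has to last forever, while the region near the black hole emits radiation about which we know almost nothing. For this reason we do not compare the solution with an approximate one. We prove instead that \eqref{HS} holds as an \emph{inequality}, up to a term controlled by conservation of energy. The only information needed about the interior is that the Hawking mass is monotone and bounded. We then test the inequality against a kink whose endpoints move with the actual speed $c$. Cutoffs placed on one side of a characteristic are a device of C.~Dafermos, who applied them to the Hunter--Saxton equation in \cite{cdaf}. The comparison with a profile moved by the solution itself is in the spirit of the relative entropy method with shifts \cite{leger}.

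\subsection{Main Results}

We prescribe data on an outgoing ray $\Cout=\{u=0,\ v\ge v_0\}$ and on a compact ingoing ray $\Cin\subset\{v=v_0\}$ starting at $(0,v_0)$.

\begin{definition}
Let $M>0$. Smooth characteristic data for (EMS) are called a finite-mass perturbation of the Schwarzschild solution of mass $M$ if
\begin{itemize}
\item on $\Cin$ the radius decreases from $v_0$ to $M$, we have $m\ge M$, and $\phi=Q=0$, $m=M$ wherever $r\le v_0/2$;
\item on $\Cout$ we have $r=v$, and $M_0\doteq\sup_{\Cout}m<v_0/8$.
\end{itemize}
\end{definition}

\noindent The number $M_0$ is the initial Bondi mass. The spheres of $\Cin$ with $r<2M$ are trapped.

\begin{theorem}[Failure of mass balance]\label{main1}
Let $M,\eps>0$ and $0<\eta<1/2$. There is a finite-mass perturbation of the Schwarzschild solution of mass $M$, with $M_0\le M+(1+\eta)\eps$ and
\begin{equation}\label{decay}
|\phi|\lesssim r^{-2/3},\qquad |D_v\phi|+\frac{|Q|}{r^2}\lesssim r^{-8/5},\qquad M_0-m\lesssim r^{-1/5}\qquad\hbox{on }\Cout,
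\end{equation}
whose maximal future development has a complete null infinity and an event horizon, and satisfies
\[
M\le\frac{r_+}2\le M+\eta\eps,\qquad\qquad M_f\ge M+(1-\eta)\eps.
\]
\end{theorem}

\begin{theorem}[Location of the missing mass]\label{main2}
The solution in Theorem \ref{main1} can be chosen with the following property. Let $u\in[0,\infty)$ be Bondi time, normalized as in Lemma \ref{far}. There are two timelike curves $u=X_1(v)$ and $u=X_2(v)$, with $0\le X_1<X_2\le v^{2/3}$ and $X_1(v)\to\infty$, such that for all $v\ge v_0$
\[
m(X_1(v),v)\ge M+(1-\eta)\eps,\qquad m(X_2(v),v)\le M+\eta\eps.
\]
\end{theorem}

\begin{remark}
The number $\eps$ may be small or large. Hence the pairs $(r_+/2,M_f)$ which occur are dense in the set allowed by $0<r_+\le2M_f$. The gap is not explained by the charge of the black hole. Indeed, by Theorem \ref{main2} every sphere between the horizon and the curve $u=X_2(v)$, along which $r/v\to1$, has Hawking mass at most $M+\eta\eps$. Any Reissner--Nordstr\"om limit of the solution on bounded ranges of $r$ therefore has mass at most $M+\eta\eps$.
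\end{remark}

\begin{remark}
Slow decay alone does not produce such a shell. Suppose that $Q\equiv0$ and \eqref{decay} holds. Then \eqref{wave} and Lemma \ref{flux} give $|\partial_v\partial_u\Phi|\lesssim v^{-8/3}$ for $u\le v^{2/3}$, in the gauge $A=0$. Thus $\partial_u\Phi(\cdot,v)$ approaches a fixed $L^2$ function in $L^2(0,v^{2/3})$, and the mass between two curves as in Theorem \ref{main2} tends to zero.
\end{remark}

\begin{remark}
Our data have a long incoming tail, on which the charge is only bounded by $r^{2/5}$. The theorems say nothing about compactly supported data or data with bounded charge. We do not claim that the exponents in \eqref{decay} are optimal.
\end{remark}

\subsection{Structure of this paper}
Section 2 contains the equations, the geometry of the exterior region and the flux bounds. The data are defined in Section 3. In Section 4 we reduce the equations to a one-dimensional system and derive the Hunter--Saxton inequality. Section 5 follows the shell and proves both theorems.

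\section{Preliminary Results}

\subsection{Notations}
We fix $M$ and $\eps$, and consider data with $M_0\le M+2\eps$ and $v_0$ large. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $M$, $\eps$ and on an exponent $\delta$ fixed below. They never depend on $v_0$. The symbol $o(1)$ denotes a quantity which tends to zero as $v_0\to\infty$, uniformly in all other variables.

\subsection{Equations and local theory}
Let $\mu=2m/r$. Where $r_u<0<r_v$ we define
\[
\kappa=\frac{r_v}{1-\mu}=-\frac{\Omega^2}{4r_u},\qquad \nu=\frac{-r_u}{1-\mu}=\frac{\Omega^2}{4r_v},\qquad\hbox{so that}\quad \Omega^2=4\kappa\nu(1-\mu).
\]
We use the following standard consequences of (EMS); see \cite{kommemi,ku}, up to normalization. The Raychaudhuri equations are
\begin{equation}\label{ray}
\partial_u(\Omega^{-2}r_u)=-r\Omega^{-2}|D_u\phi|^2,\qquad \partial_v(\Omega^{-2}r_v)=-r\Omega^{-2}|D_v\phi|^2.
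\end{equation}
The Hawking mass satisfies
\begin{equation}\label{mass}
-m_u=\frac{r^2|D_u\phi|^2}{2\nu}+\frac{Q^2|r_u|}{2r^2},\qquad m_v=\frac{r^2|D_v\phi|^2}{2\kappa}+\frac{Q^2r_v}{2r^2}.
\end{equation}
Together these give
\begin{equation}\label{logs}
|\partial_u\log\kappa|\le\frac{2|m_u|}{r(1-\mu)},\qquad |\partial_v\log\nu|\le\frac{2m_v}{r(1-\mu)}.
\end{equation}
In terms of $\Phi=r\phi$ the matter equations are
\begin{gather}
D_vD_u\Phi=\frac{\Omega^2}{4r^2}\left(iQ-\frac{2m}r+\frac{Q^2}{r^2}\right)\Phi,\qquad [D_u,D_v]=-\frac{iQ\Omega^2}{2r^2},\label{wave}\\
Q_u=-\im(\bar\Phi D_u\Phi),\qquad Q_v=\im(\bar\Phi D_v\Phi).\label{maxwell}
\end{gather}

The data have a smooth maximal future development $\mathcal Q$. It is a relatively open past subset of the coordinate rectangle spanned by the two rays. By \eqref{ray} we have $r_u<0$ in $\mathcal Q$, and $-\Omega^2/r_u$ is nonincreasing in $u$. In particular $\iint\Omega^2du\,dv$ is finite on bounded ranges of $v$. We need the following local result.

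\begin{proposition}[Extension principle, Kommemi \cite{kommemi}]\label{ext}
Let $\mathcal R=[u_1,u_2]\times[v_1,v_2]$ and $p=(u_2,v_2)$, with $\mathcal R\setminus\{p\}\subset\mathcal Q$. Assume that $\mathcal R\setminus\{p\}$ has finite spacetime volume, and that $r$ is bounded above and below on it by positive constants. Then $p\in\mathcal Q$.
\end{proposition}

\subsection{The exterior region}
The next lemma is a version of the argument in \cite{trapped}. We prove it here because our data decay slowly.

\begin{lemma}\label{far}
Let $\mathcal W=\{r>4M_0\}\subset\mathcal Q$.
\begin{itemize}
\item[(a)] In the causal past of any point of $\mathcal W$ we have $r_v>0$, $r>2M$ and $M\le m\le M_0$.
\item[(b)] Every ingoing ray from $\Cout$ reaches $r=4M_0$ inside $\mathcal Q$. The outgoing rays which meet $\mathcal W$ exist for all $v$, and $r\to\infty$ along them. They form an interval $[0,u_H)$. The ray $u=u_H$, which is the event horizon, exists for all $v$ and satisfies $r_v\ge0$ and $2M\le r\le4M_0$.
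\item[(c)] After a $C^1$ change of the coordinate $u$ on $[0,u_H)$ we have $|\log\kappa|+|\log\nu|\lesssim1/r$ in $\mathcal W$. This coordinate, called Bondi time, ranges over $[0,\infty)$. Thus null infinity is complete.
\end{itemize}
\end{lemma}

\begin{proof}
Follow an ingoing ray from $\Cout$. As long as $r_v>0$ we have $m\le M_0$ by \eqref{mass}. In $\mathcal W$ this gives $\mu\le1/2$, so $r_v$ cannot vanish there. By \eqref{ray} the inequality $r_v>0$ propagates to the past along outgoing rays. Hence $r$ and $m$ increase in $v$ in the past of $\mathcal W$. On the untrapped part of $\Cin$ we have $r>2m\ge2M$. This proves (a).

Let $p$ be a point of the coordinate rectangle whose chronological past is contained in the past of $\mathcal W$. We claim that $p\in\mathcal Q$. Otherwise we choose a point of $J^-(p)\setminus\mathcal Q$ at which $u+v$ is minimal. By (a) and continuity, $2M\le r\le v$ on $J^-(p)\cap\mathcal Q$. Proposition \ref{ext} then gives a contradiction. The claim proves the existence statements in (b), and the bounds on the horizon follow by continuity.

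On $\Cout$ we have $\kappa=(1-\mu)^{-1}$. Thus \eqref{logs} gives $|\log\kappa|\lesssim1/r$ in $\mathcal W$. In particular $r_v\simeq1$ there, and $r\to\infty$. By \eqref{logs} again, $\log\nu$ converges as $v\to\infty$, locally uniformly in $u$, with an error $O(1/r)$. We normalize $u$ so that the limit is zero. Now $-r_u\simeq1$ in $\mathcal W$, so the part of the ingoing ray at $v$ which lies in $\mathcal W$ has $u$-length $\simeq v$. This proves (c).
\end{proof}

From now on $u$ is Bondi time. No second derivative in $u$ will be taken, so its regularity is sufficient.

\subsection{Energy flux}

\begin{lemma}\label{flux}
Assume that $|\phi|\lesssim v^{-2/3}$ on $\Cout$. The zone $\mathcal Z=\{0\le u\le v^{2/3}\}$ is contained in $\mathcal W$. In this zone
\[
r=v+O(v^{2/3}),\qquad \frac{v^2\Omega^2}{4r^2}=1+O(v^{-1/3}),\qquad |\Phi|\lesssim v^{1/3}.
\]
For null segments contained in $\mathcal Z$ we have
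\begin{align}
\int_{u_1}^{u_2}|D_u\Phi|^2du&\le2\left[m(u_1,v)-m(u_2,v)\right]+O(v^{-1/3})\lesssim1,\label{flux1}\\
\int_{v_1}^{v_2}\frac{Q^2}{v^2}\,dv&\lesssim1.\label{flux2}
\end{align}
\end{lemma}

\begin{proof}
The statements about $\mathcal Z$, $r$ and $\Omega$ follow from Lemma \ref{far}. Integrating \eqref{mass} gives \eqref{flux2}, and also \eqref{flux1} with $rD_u\phi$ in place of $D_u\Phi$. The Cauchy--Schwarz inequality then gives $|\phi|\lesssim v^{-2/3}$ in $\mathcal Z$. Hence $D_u\Phi-rD_u\phi=r_u\phi$ has norm $O(v^{-1/3})$ in $L^2(0,v^{2/3})$.
\end{proof}

\section{Construction of the Initial Data}

\paragraph{Parameters} Let $0<\delta\le1/1000$ be an absolute constant, to be fixed in Section 5. For $v\ge v_0$ we define
\begin{align*}
&\Lambda(v)=v^\delta,& &h(v)=v^{-1/100},& &\ell(v)=\frac{(v\Lambda)^{1/2}}h\doteq v^{2b},\\
&\rho(v)=\Lambda\ell^{1/2},& &j(v)=\ell^3h\Lambda^3,& &f(v)=v^{1/8}.
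\end{align*}
Here $\ell$ will be the width of the shell and $\Lambda\ell$ its delay. The functions $\rho$ and $f$ are the amplitudes of the two incoming waves. The slope of the kink will be $a(v)=\frac b3\,\ell^{-1/2}$. A direct calculation gives
\begin{equation}\label{params}
\frac{j^2}{v^2\rho^6}=\frac{\Lambda\ell}v,\qquad \frac{da}{dv}=-\frac{3j^2}{v^2\rho^7}\,a^2.
\end{equation}

We take $A_u=0$ on $\Cin$, $A_v=0$ on $\Cout$, and $Q(0,v_0)=0$. Once $\Phi$ is given, $Q$ is determined by \eqref{maxwell}. On both rays the mass solves the linear equation
\begin{equation}\label{constraint}
\frac{dm}{dr}=\frac12\left(1-\frac{2m}r\right)|r\partial_r\phi|^2+\frac{Q^2}{2r^2},
\end{equation}
which we integrate outwards, starting from $m=M$. The mass at the corner and \eqref{ray} then determine $\Omega$.

\paragraph{The ingoing ray} Let $L_0=2\eps/a(v_0)^2\simeq\ell(v_0)$. Choose a smooth function $w_0$ on $[0,\infty)$ with $0\le w_0\le a(v_0)$, equal to $a(v_0)$ on $[0,L_0]$ and to zero on $[L_0+1,\infty)$. Fix a smooth function $\omega$ which vanishes on $[0,1/2]$ and equals one on $[3/4,1]$. On $\Cin$ we set
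\[
\Phi=\omega(r/v_0)\left(\rho(v_0)+f(v_0)-\int_0^{v_0-r}w_0\right).
\]
This function is real, so $Q=0$ on $\Cin$. Since $|\Phi|\lesssim v_0^{0.26}$, we have $\int|r\partial_r\phi|^2dr=2\eps+o(1)$. Thus $m\ge M$ on $\Cin$, and $m(0,v_0)=M+\eps+o(1)$.

\paragraph{The outgoing ray} On $\Cout$ we set $\Phi=\Psi+B$, where
\[
\Psi=\rho e^{i\vartheta_0},\qquad B=fe^{-i\vartheta_1},\qquad \rho^2\vartheta_0'=f^2\vartheta_1'=\frac j{v^2},\qquad \vartheta_0(v_0)=\vartheta_1(v_0)=0.
\]
The two definitions of $\Phi$ agree at the corner. Our choice of exponents gives
\begin{equation}\label{sizes}
|\Psi|\le v^{0.26},\qquad |\partial_v\Psi|\lesssim v^{-0.73},\qquad |\partial_vB|\lesssim v^{-3/5}\qquad\hbox{on }\Cout.
\end{equation}

\paragraph{Removing the background} We extend $B$ to the development by $D_uB=0$, so that $|B|=f(v)$. We then define
\[
\Psi=\Phi-B,\qquad \tilde Q=Q+\im(\bar B\Psi).
\]
We have $D_u\Psi=D_u\Phi$, and \eqref{maxwell} becomes
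\begin{equation}\label{Qtilde}
\tilde Q_u=-\im(\bar\Psi D_u\Psi),\qquad \tilde Q_v=\im(\bar\Psi D_v\Psi)+\im(\bar BD_vB)+2\im(\bar BD_v\Psi).
\end{equation}
Note that the large cross term $\im(\bar\Psi D_vB)$ has cancelled.

On $\Cout$ the first two terms of $\tilde Q_v$ are $j/v^2$ and $-j/v^2$. Hence \eqref{sizes} gives
\begin{equation}\label{Qdata}
|\tilde Q|+|Q|\lesssim v^{2/5}\quad\hbox{on }\Cout.
\end{equation}
On $\Cin$ we have $\tilde Q=0$, because $\Psi$ and $B$ are real there. By \eqref{sizes} and \eqref{Qdata}, equation \eqref{constraint} gives $dm/dr=O(r^{-6/5})$ on $\Cout$. We have proved

\begin{lemma}\label{data}
For large $v_0$ these data are a finite-mass perturbation of the Schwarzschild solution of mass $M$. They satisfy \eqref{decay}, and $M_0=M+\eps+o(1)$.
\end{lemma}

\noindent We also record a consequence of \eqref{flux1}:
\begin{equation}\label{modulus}
\big||\Psi(u,v)|-\rho(v)\big|\lesssim u^{1/2}\qquad\hbox{in }\mathcal Z.
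\end{equation}

\section{Reduction to a Hunter--Saxton Inequality}

\subsection{The rescaled system}\label{rescale}
Let $V\in\{v_0,2v_0,4v_0,\dots\}$. In this section $\Lambda$, $h$ and $\ell$ denote the values of these functions at $V$. We use the variables
\[
x=\frac u\ell\in[0,10\Lambda],\qquad \tau=-\frac{\ell^2h^2}v=-\frac{\Lambda V}v,\qquad \max\{v_0,V/2\}\le v\le2V.
\]
This rectangle lies in $\mathcal Z$. The range $V\le v\le2V$ corresponds to $\tau\in I\doteq[-\Lambda,-\Lambda/2]$. We define
\[
\psi=\frac\Psi{\ell^{1/2}},\qquad R=|\psi|,\qquad y=\frac{\tilde Q}{\ell h},\qquad R_0(\tau)=\frac{\rho(v)}{\ell^{1/2}},\qquad J(\tau)=\frac{j(v)}{\ell^3h}.
\]
The functions $R_0\simeq\Lambda$ and $J\simeq\Lambda^3$ are constant multiples of powers of $|\tau|$. By \eqref{modulus},
\begin{equation}\label{RR0}
R=R_0\big(1+O(\Lambda^{-1/2})\big).
\end{equation}
In particular $\psi$ does not vanish.

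\paragraph{The $\lessapprox$ symbol} We write $X\lessapprox Y$, or $X=O_*(Y)$, if $|X|\lesssim\Lambda^NY$ for an absolute constant $N$ which does not depend on $\delta$. The letter $\Err$ stands for any function which is $O_*(h^2)$ pointwise.

\begin{lemma}\label{system}
Let $\alpha=D_x\psi$ and $\beta=hD_\tau\psi$. Then
\begin{align}
hD_\tau\alpha&=iy\psi+\Err,& D_x\beta&=-iy\psi+\Err,\label{sys1}\\
hy_x&=-\im(\bar\psi\alpha),& h^2y_\tau&=\im(\bar\psi\beta)-J+\Err.\label{sys2}
\end{align}
In addition,
\begin{equation}\label{bounds}
\|\alpha\|_{L^\infty_\tau L^2_x}+\|y\|_{L^\infty_xL^2_\tau}\lesssim1,\qquad \|\beta\|_{L^2_\tau L^\infty_x}\lessapprox1,\qquad |y|+|\beta|\lessapprox h^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_x=\ell\partial_u$, $h^2\partial_\tau=\ell^{-2}v^2\partial_v$ and $|B|\ell^{-1/2}\lesssim V^{-1/8}\le h^{12}$. Hence
\begin{equation}\label{close}
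\Phi\ell^{-1/2}=\psi+O(h^{12}),\qquad Q/\ell=hy+O(\Lambda h^{12}).
\end{equation}
The first bound in \eqref{bounds} now follows from \eqref{flux1} and \eqref{flux2}. The first equation in \eqref{sys2} is the first equation in \eqref{Qtilde}. Integrating it from $x=0$ and using \eqref{Qdata}, we find $h|y|\lessapprox1$.

Next we multiply the wave equation in \eqref{wave} by $v^2\ell^{-3/2}$. By Lemma \ref{flux} and \eqref{close}, the result is $h^2D_\tau\alpha=ihy\psi+O_*(h^{12})$. The commutator formula in \eqref{wave} then gives $hD_x\beta=-ihy\psi+O_*(h^{12})$. This proves \eqref{sys1}. At $x=0$ we have
\begin{equation}\label{edge}
\beta=\left(hR_0'+\frac{iJ}{R_0}\right)\frac\psi R.
\end{equation}
Integration of $D_x\beta$ gives both bounds on $\beta$.

Finally, \eqref{wave} and $D_uB=0$ imply $\partial_u\im(\bar BD_vB)=-Q\Omega^2f^2/(2r^2)$. Thus $v^2\im(\bar BD_vB)=-j+O_*(\ell^2f^2)$. We multiply the second equation in \eqref{Qtilde} by $v^2/(\ell^3h)$ and obtain
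\[
h^2y_\tau=\im(\bar\psi\beta)-J+O_*(h^{23})+O(h^{12}|\beta|).
\]
This is the second equation in \eqref{sys2}.
\end{proof}

\paragraph{Gauge invariant unknowns} We define real functions $w,n,p$ by
\[
z\doteq\frac{\bar\psi\alpha}R=-w+in,\qquad \xi\doteq\frac{\bar\psi\beta}R=hR_\tau+iRp,
\]
so that $w=-R_x$. We also set
\[
e=|z|^2,\qquad k=-\frac J{R^3},\qquad c=k^2\simeq1,\qquad \sigma=R^2p-J,\qquad \zeta=\xi-\frac{iJ}R=hR_\tau+\frac{i\sigma}R.
\]
Since $hD_\tau(\psi/R)=ip\,\psi/R$ and $D_x(\psi/R)=i(n/R)\,\psi/R$, Lemma \ref{system} gives
\begin{gather}
hz_\tau+ipz=iyR+\Err,\qquad \xi_x+\frac{in}R\,\xi=-iyR+\Err,\label{zxi}\\
n=-\frac{hy_x}R,\qquad \sigma=h^2y_\tau+\Err.\label{nsigma}
\end{gather}
Differentiating $J+\sigma=\im(\bar\psi\beta)$ in $x$, we obtain
\begin{equation}\label{sigmax}
\sigma_x=\im(\bar z\xi)-R^2y+\Err=-R^2(y-kw)+\im(\bar z\zeta)+\Err.
\end{equation}
The first equations of \eqref{zxi} and \eqref{nsigma} give the energy identity
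\begin{equation}\label{energy}
e_\tau+(y^2)_x=O_*(h|z|).
\end{equation}

\subsection{Rigidity of the medium}
By \eqref{edge}, $\zeta$ is small at $x=0$. We show that it stays small across the rectangle. Nothing beyond \eqref{bounds} is assumed about the outgoing radiation.

\begin{lemma}\label{rigid}
On $I\times[0,10\Lambda]$ we have $\|\zeta\|_{L^2_\tau L^\infty_x}\lessapprox h^{1/4}$. The same bound holds for $\sigma$, $hR_\tau$ and $p-J/R^2$.
\end{lemma}

\begin{proof}
The second equation in \eqref{zxi} gives $\partial_x|\xi|^2=-2y(J+\sigma)+O_*(h)$. From \eqref{sigmax} and the imaginary part of the first equation in \eqref{zxi} we have
\[
p_x=\frac{pw}R-\frac{nhR_\tau}{R^2}-y+\Err,\qquad h\Big(\frac nR\Big)_\tau=\frac{pw}R-\frac{nhR_\tau}{R^2}+y+\Err.
\]
Hence $p_x=h(n/R)_\tau-2y+\Err$. We also have $|\xi|^2-Jp=|\zeta|^2+J\sigma/R^2$. Combining these identities with \eqref{nsigma}, we find
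\begin{equation}\label{momentum}
\partial_x\left(|\zeta|^2+\frac{J\sigma}{R^2}\right)=-h^2(y^2)_\tau-hJ\Big(\frac nR\Big)_\tau+O_*(h).
\end{equation}

There is a time $\tau_0\le-\Lambda$ in our rectangle with $\int y(\tau_0,x)^2dx\lesssim1$. If $V=v_0$ we take $\tau_0=-\Lambda$, where $y=0$. Otherwise we average over $[-2\Lambda,-\Lambda]$ and use \eqref{bounds}. We integrate \eqref{momentum} over $[\tau_0,-\Lambda/2]\times[0,x]$, integrating by parts in the term which contains $n$. At $x=0$ we have $\sigma=0$ and $\zeta=hR_0'$. The contribution of $y^2$ at the final time has a favourable sign. Therefore, for every $x$,
\[
\int_{\tau_0}^{-\Lambda/2}\left(|\zeta|^2+\frac{J\sigma}{R^2}\right)d\tau\le O_*(h).
\]
By \eqref{nsigma} the second term contributes
\[
\left[\frac{h^2Jy}{R^2}\right]_{\tau_0}^{-\Lambda/2}-\int_{\tau_0}^{-\Lambda/2}\left(\frac{h^2J'y}{R^2}-\frac{2hJy}{R^3}\,hR_\tau\right)d\tau+O_*(h^2).
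\]
This is $O_*(h)$ by \eqref{bounds}, because $|hR_\tau|\le|\beta|$. We conclude that $\|\zeta\|_{L^2_{\tau,x}}\lessapprox h^{1/2}$.

On the other hand, \eqref{zxi} gives $|\zeta_x|\lessapprox|\alpha|(1+|\beta|)+|y|+1$. Thus $\|\zeta_x\|_{L^2_{\tau,x}}\lessapprox1$. The inequality $\|\zeta\|_{L^\infty_x}^2\lesssim\|\zeta\|_{L^2_x}\|\zeta\|_{H^1_x}$ completes the proof.
\end{proof}

\subsection{The inequality}

\begin{proposition}\label{ineq}
Let $[\tau_1,\tau_2]\subset I$ and let $a(\tau)=O(1)$ be a continuous real function. Let $\chi\ge0$ be a Lipschitz function on $[\tau_1,\tau_2]\times[0,10\Lambda]$ which vanishes at $x=0$ and $x=10\Lambda$. Assume that $\chi$, its first derivatives and the total variation of $\chi_x(\tau,\cdot)$ are all $O_*(1)$. Then
\begin{align*}
\left[\int\chi w\,dx\right]_{\tau_1}^{\tau_2}\ge{}&\iint\left\{(\chi_\tau+c\chi_x)w+\frac{3c}R(2aw-a^2)\chi\right\}dx\,d\tau\\
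&+\frac23\iint\frac\chi R\,(y^2-ce)\,dx\,d\tau+O_*(h^{1/4}).
\end{align*}
\end{proposition}

\begin{proof}
We write $X\approx Y$ if $X-Y=O_*(h^{1/4})$. Apart from terms containing $\Err$ or an explicit factor $h$, each error below is bounded by one of the small quantities in Lemma \ref{rigid} times $(1+|z|)(1+|z|+|y|)$. The latter product is $O_*(1)$ in $L^2_\tau L^1_x$ by \eqref{bounds}, so these errors are $\approx0$.

\medskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\iint\chi_x\,k(y-kw)\approx0,\qquad \iint\frac{a\chi k}R\,(y-kw)\approx0.
\end{equation}
By \eqref{sigmax} we may replace $y-kw$ by $-\sigma_x/R^2$. We then integrate by parts in $x$. The coefficient of $\sigma_x$ has supremum and total variation $O_*(1)$ at each time, and $\sigma$ is small in $L^2_\tau L^\infty_x$. This proves the claim.

\medskip\noindent\emph{Step 2.} We multiply the first equation in \eqref{zxi} by $z$ and take the imaginary part:
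\[
\frac h2\,\partial_\tau\im(z^2)+p(w^2-n^2)=-Rwy+O_*(h^2|z|).
\]
We multiply this by $-\chi k/R$ and integrate. In the first term we integrate by parts in $\tau$. It is $\approx0$, because $R_\tau$ appears only in the combination $hR_\tau$. In the second term we replace $p$ by $J/R^2=-kR$. Repeating the argument with $\chi/R$ in place of $\chi$, which only adds another term containing $hR_\tau$, we obtain $\iint(\chi/R)\,c(w^2-n^2)\approx\iint(\chi/R)\,kwy$. Since $e=w^2+n^2$, this says that
\begin{equation}\label{step2}
\iint\frac\chi R\,ce\approx\iint\frac\chi R\,(2k^2w^2-kwy).
\end{equation}

\medskip\noindent\emph{Step 3.} The real part of the first equation in \eqref{zxi}, together with \eqref{nsigma}, gives
\[
w_\tau=\frac{py_x}R+O_*(h)=-(ky)_x+\frac{3kwy}R+\frac{\sigma y_x}{R^3}+O_*(h).
\]
Here we used $k_x=3kw/R$. An integration by parts and \eqref{sigmax} show that
\[
\iint\frac{\chi\sigma y_x}{R^3}\approx-\iint\frac{\chi y\sigma_x}{R^3}\approx\iint\frac\chi R\,y(y-kw).
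\]
Therefore
\begin{equation}\label{step3}
\left[\int\chi w\,dx\right]_{\tau_1}^{\tau_2}\approx\iint\left\{\chi_\tau w+\chi_xky+\frac\chi R\,(y^2+2kwy)\right\}.
\end{equation}

\medskip\noindent\emph{Step 4.} The quadratic form in \eqref{step3} is indefinite. However, since $(y+2kw-3ka)^2\ge0$,
\begin{align*}
y^2+2kwy&=\tfrac13(y+2kw)^2+\tfrac23(y^2+kwy-2k^2w^2)\\
&\ge2ka(y+2kw)-3k^2a^2+\tfrac23(y^2+kwy-2k^2w^2).
\end{align*}
We insert this in \eqref{step3}. By \eqref{step1} we may replace $y$ by $kw$ in the terms $\chi_xky$ and $2ka(y+2kw)$. By \eqref{step2} we may replace the last bracket by $y^2-ce$. This is the desired inequality.
\end{proof}

\section{Global Behaviour of the Solution}

\subsection{The shell}
We define $X_1<X_2$ as solutions of
\[
\frac{dX_i}{dv}=\frac{j(v)^2}{v^2|\Psi(X_i,v)|^6}.
\]
We take $X_1(v_0)=0$, and $X_2(v_0)$ is the value of $u$ at the point of $\Cin$ where $r=v_0-L_0$. Thus $X_2(v_0)=(1+o(1))L_0$.

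As long as $X_i\le4\Lambda(v)\ell(v)$, formulas \eqref{modulus} and \eqref{params} give $dX_i/dv=(1+o(1))\Lambda\ell/v$. The product $\Lambda\ell$ is a power of $v$ with exponent between $0.51$ and $0.52$. By continuity both curves exist for all $v\ge v_0$, they are timelike, and
\begin{equation}\label{curves}
X_1(v)\to\infty,\qquad X_2(v)\le3\Lambda(v)\ell(v)\le v^{2/3}.
\end{equation}
Our main quantity is
\[
\mathcal F(v)=\int_{X_1(v)}^{X_2(v)}\left(-2a(v)\,\partial_u|\Psi|-a(v)^2\right)du.
\]
Completing the square, and recalling the data on $\Cin$, we have
\begin{equation}\label{F}
\mathcal F(v)\le\int_{X_1(v)}^{X_2(v)}|D_u\Phi|^2du,\qquad \mathcal F(v_0)=2\eps+o(1).
\end{equation}

\begin{proposition}[Almost monotonicity]\label{mono}
Let $\delta$ be a sufficiently small absolute constant and let $v_0$ be large. Let $V\in\{v_0,2v_0,4v_0,\dots\}$ and $V\le V'\le2V$. If $\mathcal F\ge\eps$ on $[V,V']$, then
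\[
\mathcal F(V')\ge\mathcal F(V)-O(V^{-\delta/2}).
\]
\end{proposition}

\noindent We first deduce the two theorems, and prove this proposition afterwards.

\subsection{Proof of the main theorems}
The errors in Proposition \ref{mono} add up to $O(v_0^{-\delta/2})$. A continuity argument and \eqref{F} therefore give $\mathcal F(v)\ge2\eps-o(1)$ for all $v\ge v_0$. By \eqref{flux1},
\[
m(X_1(v),v)-m(X_2(v),v)\ge\eps-o(1).
\]
Lemmas \ref{far} and \ref{data} give $M\le m\le M+\eps+o(1)$ on both curves. Hence
\[
m(X_1(v),v)\ge M+\eps-o(1),\qquad m(X_2(v),v)\le M+o(1).
\]
We fix $v_0$ so large that these errors, and the error in Lemma \ref{data}, are at most $\eta\eps$. Together with \eqref{curves} this gives the conclusion of Theorem \ref{main2}.

\paragraph{The final Bondi mass} Fix $u\ge0$. For large $v$ we have $X_1(v)>u$. Monotonicity of the Hawking mass gives
\[
M_B(u)\ge m(u,v)\ge m(X_1(v),v)\ge M+(1-\eta)\eps.
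\]
Thus $M_f\ge M+(1-\eta)\eps$.

\paragraph{The horizon} We have $r_+\ge2M$ by Lemma \ref{far}. Suppose that $r_+>2(M+\eta\eps)$. Consider the ingoing ray at a large value of $v$, from $\Cout$ to the horizon. On its part in $\mathcal Z$ we have $\mu\le1/2$. On the remaining part $m\le M+\eta\eps$, and $r$ is at least its value on the horizon. Hence $1-\mu$ is bounded below on this ray by a positive constant independent of $v$. By \eqref{logs} so is $\kappa$. Thus $r_v=\kappa(1-\mu)$ is bounded below by a positive constant on the horizon for all large $v$. This contradicts $r\le4M_0$. The other assertions of Theorem \ref{main1} are contained in Lemmas \ref{far} and \ref{data}. \qed

\subsection{Proof of almost monotonicity}

\begin{proof}[Proof of Proposition \ref{mono}]
We use the variables of Subsection \ref{rescale}. Let $[\tau_1,\tau_2]\subset I$ correspond to $[V,V']$. We keep the letters $X_i$ and $a$ for the rescaled functions $X_i/\ell$ and $\ell^{1/2}a$. By \eqref{curves} we have $0\le X_1<X_2\le5\Lambda$. By the definition of $X_i$ and \eqref{params},
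\[
X_i'=c(\tau,X_i),\qquad a\simeq1,\qquad a'=-\frac\gamma2a^2,\qquad\hbox{where}\quad\gamma(\tau)\doteq\frac{6J^2}{R_0^7}\simeq\frac1\Lambda.
\]
Let $L=X_2-X_1$ and $W=\int_{X_1}^{X_2}w\,dx$, so that $\mathcal F=2aW-a^2L$. We have $|W|\lesssim L^{1/2}$ by \eqref{bounds}. The assumption $\mathcal F\ge\eps$ therefore implies $L\simeq1$.

By \eqref{RR0} we have $6c/R=\gamma+O(\Lambda^{-3/2})$. Since $c_x=6cw/R$, it follows that
\begin{equation}\label{osc}
L'=\gamma W+O(\Lambda^{-3/2}),\qquad c=X_1'+O(\Lambda^{-1})\quad\hbox{on }[X_1,X_2].
\end{equation}
The time interval has length at most $\Lambda$. Hence
\begin{equation}\label{length}
\big[a^2L\big]_{\tau_1}^{\tau_2}=\int_{\tau_1}^{\tau_2}\gamma\,(a^2W-a^3L)\,d\tau+O(\Lambda^{-1/2}).
\end{equation}

We apply Proposition \ref{ineq} with $\chi=2a\theta$, where
\[
\theta(\tau,x)=\max\big\{0,\ \min\{1,\ \Lambda(x-X_1),\ \Lambda(X_2-x)\}\big\}.
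\]
The error in that proposition is $O(\Lambda^Nh^{1/4})$ for an absolute constant $N$. We now fix $\delta\le1/1000$ with $(N+1/2)\delta\le1/400$, so that this error is $O(\Lambda^{-1/2})$. Note that
\begin{equation}\label{theta}
\int\theta w\,dx=W+O(\Lambda^{-1/2}),\qquad \int\theta\,dx=L-\Lambda^{-1}.
\end{equation}

\paragraph{The transport term} We have $\chi_\tau+c\chi_x=2a'\theta+2a(\theta_\tau+c\theta_x)$. At a fixed time let
\[
H_i(x)=\int_{X_i}^x\big(c-c(X_i)\big)w\,dx'=\int_{R(x)}^{R(X_i)}\left(\frac{J^2}{t^6}-\frac{J^2}{R(X_i)^6}\right)dt.
\]
Since $t^{-6}$ is decreasing, $H_i\ge0$. On the two sloping parts of $\theta$ we have $\theta_\tau=-c(X_i)\theta_x$. Therefore
\[
\int(\theta_\tau+c\theta_x)w\,dx=\Lambda H_1(X_1+\Lambda^{-1})+\Lambda H_2(X_2-\Lambda^{-1})\ge0.
\]

\paragraph{The energy term} We claim that
\begin{equation}\label{eterm}
\iint\frac{a\theta}R\,(y^2-ce)\,dx\,d\tau=O(\Lambda^{-1/2}).
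\end{equation}
By \eqref{bounds} we have $\iint(y^2+e)\lesssim\Lambda$ over the whole rectangle. Since $R^{-1}=R_0^{-1}+O(\Lambda^{-3/2})$, we may replace $R$ by $R_0$. Let
\[
G(\tau,x)=\frac a{R_0}\int_0^x\theta\,dx'=O(\Lambda^{-1}).
\]
We have $(a/R_0)'=O(\Lambda^{-2})$ and $\partial_\tau\int_0^x\theta\,dx'=-X_1'\theta+O(|L'|)$. By \eqref{osc} this gives $G_\tau+cG_x=O(\Lambda^{-2})$. The energy identity \eqref{energy} then yields
\begin{align*}
\iint G_x(y^2-ce)&=\iint(G_xy^2+G_\tau e)+O(\Lambda^{-1})\\
&=\left[\int Ge\,dx\right]_{\tau_1}^{\tau_2}+\int_{\tau_1}^{\tau_2}Gy^2\Big|_{x=10\Lambda}\,d\tau+O(\Lambda^{-1})+O_*(h).
\end{align*}
Both boundary terms are $O(\Lambda^{-1})$ by \eqref{bounds}. We may assume that the exponent $N$ above also covers the last error. This proves \eqref{eterm}.

\paragraph{Conclusion} In the remaining term of Proposition \ref{ineq} we replace $6c/R$ by $\gamma$, at a cost of $O(\Lambda^{-1/2})$. Using \eqref{theta} and $2a'=-\gamma a^2$, we obtain
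\begin{align*}
\big[2aW\big]_{\tau_1}^{\tau_2}&\ge\int_{\tau_1}^{\tau_2}\left\{-\gamma a^2W+\gamma a\,(2aW-a^2L)\right\}d\tau-O(\Lambda^{-1/2})\\
&=\int_{\tau_1}^{\tau_2}\gamma\,(a^2W-a^3L)\,d\tau-O(\Lambda^{-1/2}).
\end{align*}
Subtracting \eqref{length} gives $\mathcal F(V')-\mathcal F(V)\ge-O(\Lambda^{-1/2})$. Since $\Lambda=V^\delta$, the proof is complete.
\end{proof}

\end{document}
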